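\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\ch{\operatorname{ch}}
\def\Td{\operatorname{Td}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Str{\operatorname{Str}}
\def\Ind{\operatorname{Ind}}
\def\diag{\operatorname{diag}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\bD{\mathbb D}
\def\bF{\mathbb F}
\def\bN{\mathbb N}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}

\begin{document}

\title[The higher Lefschetz theorem from Bott periodicity]
{The higher fixed point theorem for foliations\\ from Bott periodicity}
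\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Benameur--Heitsch Lefschetz formula for a leafwise
elliptic complex and a closed Haefliger current. After multiplication by a Bott
element on an auxiliary sphere, every symbol class is supported in an open set
where the leaves are the fibers of a vector bundle. There the formula follows from
the Thom isomorphism. No $C^*$-algebra and no index theorem for foliations is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lefschetz number of a self-map of a closed manifold $V$ is defined by traces in
cohomology, and it can be computed at the fixed points. Atiyah and Bott \cite{AB}
proved a formula of this kind for elliptic complexes. For an isometry $h$, Atiyah
and Segal \cite{ASe} allowed fixed point sets of any dimension by localizing at $h$
the equivariant index theorem of \cite{AS1}. The cohomological form of their result
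is in \cite{AS3}.

Suppose now that $V$ carries a foliation $F$, and that the complex $(E,d)$ is
elliptic only along the leaves. Heitsch and Lazarov \cite{HL} proved a fixed point
formula relative to an invariant transverse measure. Benameur \cite{Be} proved one
in the localized equivariant $K$-theory of the $C^*$-algebra of $F$, starting from
the index theorem of Connes and Skandalis \cite{CS}. Benameur and Heitsch \cite{BH}
then attached a higher Lefschetz number $L_C(h;E,d)$ to each closed even
dimensional Haefliger current $C$, and computed it. Applications are given in
\cite{BH2}. Their proof combines the theorem of \cite{Be}, an equivariant form of
Connes' extension theorem for cyclic cocycles \cite{C86}, the compatibility of these
cocycles with Morita extension, and the higher index theorem of \cite{BHI}. For
Dirac operators there are heat kernel proofs of two special cases: $h=1$, by
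Gorokhovsky and Lott \cite{GL}, and currents of dimension zero, by Haj Saeedi Sadegh,
Liu, Loizides and Sanchez \cite{HLLS}.

The proof given here uses none of these theorems. It has three steps.
\begin{enumerate}
\item Both sides of the formula depend only on the symbol class. Taking the product
with a $K$-theory class on a parameter sphere multiplies them by the same constant.
\item The two sides agree for symbols supported in an open set where the leaves are
the fibers of a vector bundle.
\item Every symbol acquires such a support after multiplication by one explicit class
on a sphere, for which the constant in (1) is not zero.
\end{enumerate}
Apart from the pseudodifferential calculus and an equivariant embedding of $V$, we
need only the Thom isomorphism, the Chern character of the Thom class, and the fact
that the Bott symbol on $\R^n$ has index one.

Here are the statements, which are Theorems 5.2 and 5.3 of \cite{BH}. Let $h$ be a
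holonomy isometry of $(V,F)$ whose fixed point set $V^h$ is transverse to $F$, with
induced foliation $F^h$ and normal bundle $N^h$. Let $(E,d)$ be any invariant
leafwise elliptic pseudodifferential complex.

\medskip\noindent
{\bf Theorem \ref{basic}.} {\em For every closed even dimensional Haefliger current $C$,}
$$
L_C(h;E,d)=\Ind_{C|_{V^h}}\left(\frac{i^*[\sigma(E,d)](h)}{\lambda_{-1}(N^h\otimes\C)(h)}\right).
$$

\noindent
{\bf Theorem \ref{cohom}.} {\em For the same currents,}
$$
L_C(h;E,d)=\left\langle \int_{F^h}
\frac{\ch_\C(i^*[\sigma(E,d)](h))}{\ch_\C(\lambda_{-1}(N^h\otimes\C)(h))}
\,\Td(TF^h\otimes\C),\ C|_{V^h}\right\rangle .
$$

\noindent
We do not need $F$ or $F^h$ to be oriented. The case $h=1$ is the higher index
theorem for Haefliger currents \cite{C94,BHI}, which is thus proved along the way.
The pairing of $C$ with the $K$-theory of the whole $C^*$-algebra, a separate result
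of \cite{BH}, is neither used nor reproved.

The ingredients have a long history. Embeddings, excision and the Bott operator come
from \cite{AS1}. Bott elements on a parameter space are used by Atiyah \cite{A} and
Higson \cite{Hi}. An open transversal in the product of $V$ with a Euclidean space
underlies the topological index of \cite{CS}. Moving a class to the fixed point set
with a Koszul complex is the mechanism of Segal's localization theorem \cite{Se}.
The Chern--Weil formalism is that of \cite{C94,BHI}, and the multiplier $\Psi$ below
is from \cite{BH}. What seems to be new is step (3), where a single Koszul complex
both localizes at the fixed points and turns the foliation into a fibration. No
operator is pushed forward along an embedding.

Section \ref{review} fixes notation and states the classical facts we use. Section
\ref{CW} writes $L_C$ as a Chern--Weil number which depends only on the symbol.
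Section \ref{boxes} completes steps (1) and (2), and Section \ref{main} contains
step (3) and the theorems.

\section{Review of symbols and Thom classes}\label{review}

Let $(V,F)$ be a closed foliated Riemannian manifold with holonomy groupoid $\cG$ and
source and range maps $s,r$. The cocycles of \cite{BH} are defined by restricting
kernels on $\cG$ to smooth forms on the units, so we take $\cG$ to be Hausdorff.
Remark \ref{nonH} treats the other case.

Let $h$ be a {\em holonomy isometry}: an isometry preserving $F$ for which there is a
smooth map $\varphi:V\to\cG$ such that $\varphi(x)$ goes from $x$ to $hx$, and its
holonomy is the germ induced by $h$ on transversals. Let $H$ be the compact Lie group
topologically generated by $h$. ``Invariant'' always refers to $H$. We assume that
$TV^h+TF=TV$ along $V^h=V^H$, and put $TF^h=TV^h\cap TF$. The fixed point set of $h$
in $T^*F$ is $T^*F^h$, and $i:T^*F^h\to T^*F$ is the inclusion.

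Both $K$-theory and cohomology have compact supports. If $H$ acts trivially on $Y$,
then $K_H(Y)=K(Y)\otimes R(H)$, and evaluation of characters at $h$ gives
$u(h)\in K(Y)\otimes\C$ for $u\in K_H(Y)$. We write $\ch_h u=\ch_\C(u(h))$. For a
bundle with invariant connection of curvature $R$, this class is represented by
$\tr(h\exp cR)$, where $c=\sqrt{-1}/2\pi$. The class
$\lambda_{-1}(N^h\otimes\C)(h)$ is invertible, since its rank
$\det(1-h|_{N^h})$ is nowhere zero.

The Thom class $\lambda_X$ of a complex vector bundle $X$ is the Koszul complex
$\wedge^\bullet X$, with differential the exterior product by the tautological section.
It restricts to $\lambda_{-1}(X)$ on the zero section. If $Z\to Y$ is a Euclidean
vector bundle, we identify its vertical cotangent bundle with $Z_\C=Z\otimes\C$ by
$(z,\xi)\mapsto z+\sqrt{-1}\,\xi$. Cotangent bundles are oriented by
$d\xi_1\,dx_1\cdots d\xi_n\,dx_n$, which absorbs the sign $(-1)^n$ of \cite{AS3}. We
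use three classical facts.
\begin{itemize}
\item[(T1)] For a complex $H$-vector bundle $X$ over a locally compact space $Y$, the
map $b\mapsto\lambda_Xb$ is an isomorphism $K_H(Y)\to K_H(X)$ \cite{A,Se}.
\item[(T2)] The integral of $\ch(\lambda_{Z_\C})\Td(Z_\C)$ over the fibers of $Z_\C$
is $1$ \cite[\S2]{AS3}.
\item[(T3)] The analytic index of $\lambda_{\C^n}\in K_{O(n)}(T^*\R^n)$ is
$1\in R(O(n))$. This is the normalization axiom (B2), verified in \cite{AS1}.
\end{itemize}

Leafwise pseudodifferential operators have compactly supported kernels on $\cG$; see
\cite{CS,NWX} for the calculus. As usual \cite{AS1,BH}, the index of an invariant
elliptic complex $(E,d)$ is that of the associated invariant elliptic operator $D$
from $E^+=\oplus E^{2l}$ to $E^-=\oplus E^{2l+1}$, whose symbol class is
$[\sigma(E,d)]\in K_H(T^*F)$. Choose a parametrix $Q$, made invariant by averaging.
Then $S_0=1-QD$ and $S_1=1-DQ$ are smoothing. On $E=E^+\oplus E^-$ set
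\begin{equation}\label{idem}
P=\begin{pmatrix}S_0\\ D\end{pmatrix}\begin{pmatrix}S_0&(1+S_0)Q\end{pmatrix}
=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\ S_1D&1-S_1^2\end{pmatrix},
\qquad P_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
The row times the column is $1$, so $P$ is an idempotent. The difference $P-P_0$ is
smoothing, and $[P]-[P_0]$ is the smooth index class \cite{CS,BHI}.

Formula \eqref{idem} also applies to a bundle map $D$ over a manifold $Y$, with
$Q=D^{-1}$ off a compact set. The column identifies $E^+$ with the image of $P$, and
off the compact set this identification is $D:E^+\to E^-$. So in that case
$[P]-[P_0]$ is the class of $D$ in $K_H(Y)$.

\section{Equivariant Chern--Weil theory}\label{CW}

A Haefliger current $C$ is a holonomy invariant current on the transversals of $F$
\cite{Ha}. We fix a closed one, of dimension $2j$. Let $\nu^*\subset T^*V$ be the
annihilator of $TF$. For an $H$-vector bundle $E$, put
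$\cE=C^\infty(V;E\otimes\wedge\nu^*)$.

Two graded algebras with coefficients in $\wedge\nu^*$ act on $\cE$: the algebra $\cD$
of leafwise differential operators, and the algebra $\cJ$ of smooth compactly
supported kernels on $\cG$. Kernels are leafwise densities in the source variable, and
they transport $\wedge\nu^*$ by holonomy. A kernel is determined by its action, because
the leaves without holonomy are dense \cite{EMT}. The algebra $\cJ$ is an ideal in
$\cD+\cJ$. All commutators are graded by the degree of forms.

In a foliation chart, write $x$ for the leafwise and $y$ for the transverse
coordinates. A {\em connection} is an operator $\nabla$ on $\cE$ which locally has the
form $d_y+A$, with $A\in\cD$ of degree one. Covariant differentiation in the directions
of $TF^\perp$ is an example. Connections can be patched by partitions of unity and
averaged over $H$. We have $\theta=\nabla^2\in\cD$, and $[\nabla,\cdot\,]$ preserves
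$\cD$ and $\cJ$.

Let $\Psi$ be the action of $h$ on $\cE$. For $k\in\cJ$, the operator $\Psi k$ is again
in $\cJ$, with kernel $\gamma\mapsto h\cdot k(\varphi(h^{-1}r\gamma)^{-1}\gamma)$. Set
$$
\Tr_C(k)=\Big\langle \int_F\tr(k|_V),\,C\Big\rangle,\qquad \Tr^h_C(k)=\Tr_C(\Psi k).
$$
Here $\int_F$ is computed by cutting into foliation charts and integrating over plaques.

\begin{lemma}\label{trace}
Let $A$ be an invariant connection or an invariant element of $\cD+\cJ$. Then
$\Tr^h_C[A,k]=0$ for all $k\in\cJ$.
\end{lemma}

\begin{proof}
Since $\Psi[A,k]=[A,\Psi k]$, it suffices to show that $\Tr_C[A,k]=0$ for arbitrary $A$
of these types. This is the standard property behind the cocycles of \cite{C94,BHI}.
If $A\in\cJ$, a partition of unity reduces us to $A$ and $k$ supported in mutually
inverse charts of $\cG$. The two terms of the commutator then give the value of $C$ on
$\iint\tr A(x,x',y)k(x',x,y)$, read on two transversals related by holonomy, so they
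cancel. In the other cases $[A,\cdot\,]$ is local on $\cG$, so we may take $k$ supported
in the groupoid of one foliation chart. For $A\in\cD$ we integrate by parts on the
plaques. The term $d_y$ of a connection gives an exact form, on which $C$ vanishes.
\end{proof}

Let $P_0$ be an invariant bundle projection of $E$, and $\nabla$ an invariant connection
commuting with $P_0$. Let $P\in P_0+\cJ$ be an invariant idempotent of degree zero. Put
$$
R_P=(P\nabla P)^2=P\theta P+P[\nabla,P]^2,\qquad
\omega(P,\nabla)=P\exp(cR_P)-P_0\exp(cR_{P_0}).
$$
The exponentials are finite sums, and $\omega(P,\nabla)\in\cJ$.

\begin{lemma}\label{homotopy}
The number $\Tr_C^h\omega(P,\nabla)$ is constant along smooth families $(P_t,\nabla_t)$.
\end{lemma}

\begin{proof}
Adjoin the odd variable $dt$, and form $\tilde R$ and
$\tilde\omega=\omega_t+dt\,\eta_t$ from $P=P_t$ and
$\tilde\nabla=\nabla_t+dt\,\partial_t$. The element $\alpha=(2P-1)[\tilde\nabla,P]$ has
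coefficients in $\cJ$, and
$\tilde\nabla+\alpha=P\tilde\nabla P+(1-P)\tilde\nabla(1-P)$ commutes with
$P\exp(c\tilde R_P)$. Also $\tilde\nabla$ commutes with $P_0\exp(c\tilde R_{P_0})$. Hence
$$
[\tilde\nabla,\tilde\omega]=-[\alpha,P\exp(c\tilde R_P)].
$$
The coefficient of $dt$ on the left is $\partial_t\omega_t-[\nabla_t,\eta_t]$. Lemma
\ref{trace} now gives $\Tr^h_C\partial_t\omega_t=0$.
\end{proof}

We recall the definition in \cite[\S4]{BH}. The cocycle of $C$, obtained by Connes'
$X$-trick, is
$$
\tau_C(k_0,\dots,k_{2j})=\Tr_C\left(k_0\left[
\begin{pmatrix}[\nabla,k_1]&k_1\\ \theta k_1&0\end{pmatrix}\cdots
\begin{pmatrix}[\nabla,k_{2j}]&k_{2j}\\ \theta k_{2j}&0\end{pmatrix}\right]_{11}\right).
$$
With $P$ as in \eqref{idem} and $e=P-P_0$, the higher Lefschetz number is
$$
L_C(h;E,d)=\frac{c^j}{j!}\,\tau_C(\Psi e,e,\dots,e).
$$
The usual normalizing factor $c^j/j!$ is left implicit in \cite{BH}. There $P_0$ is a
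constant matrix, which is arranged by adding complementary bundles to $E^\pm$ and does
not change $e$.

\begin{lemma}\label{compare}
For any $P=P_0+e$ as above,
$\dfrac{c^j}{j!}\,\tau_C(\Psi e,e,\dots,e)=\Tr^h_C\omega(P,\nabla)$.
\end{lemma}

\begin{proof}
On $\cE\oplus\cE$, with degrees in the second summand lowered by one, consider
$$
\bN_t=\begin{pmatrix}\nabla&-t\\ t\theta&-\nabla\end{pmatrix},\qquad
\hat P_0=\diag(P_0,P_0),\qquad \hat e=\diag(e,0),\qquad \hat P=\hat P_0+\hat e .
$$
Then $\bN_t$ has degree one, commutes with $\hat P_0$, and satisfies
$\bN_t^2=(1-t^2)\theta$. Lemma \ref{trace} carries over to the supertrace
$\Str M=\Tr^h_C(M_{11}-M_{22})$ and to $\bN_t$. So the proof of Lemma \ref{homotopy}
shows that $\Str\omega(\hat P,\bN_t)$ is constant. At $t=0$ it equals
$\Tr^h_C\omega(P,\nabla)$.

For $j=0$ the lemma is obvious, so let $j>0$. At $t=1$ we have $\bN_1^2=0$, and the
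supertrace equals $(c^j/j!)\Str(\hat P[\bN_1,\hat e]^{2j})$. We may replace $\hat P$ by
$\hat e$ here, because
$\hat P_0[\bN_1,\hat e]^{2j}=[\bN_1,\hat P_0\hat e[\bN_1,\hat e]^{2j-1}]$. Finally,
$[\bN_1,\hat e]=\left(\begin{smallmatrix}[\nabla,e]&e\\ \theta e&0\end{smallmatrix}\right)$.
\end{proof}

\begin{corollary}\label{hom}
There is a homomorphism $\cL_C:K_H(T^*F)\to\C$ with
$$\cL_C[\sigma(D)]=\Tr^h_C\omega(P,\nabla)$$
for all choices of $D$, $Q$ and $\nabla$. In particular,
$L_C(h;E,d)=\cL_C[\sigma(E,d)]$.
\end{corollary}

\begin{proof}
Two connections, two parametrices, or two operators with the same symbol are joined by a
segment. A homotopy of invariant elliptic symbols, along which the order may vary, lifts
to smooth families of invariant operators and parametrices. By Lemma \ref{homotopy},
$\Tr^h_C\omega(P,\nabla)$ thus depends only on the homotopy class of the symbol. It is
additive for direct sums. It vanishes for a bundle isomorphism $D$, since $Q=D^{-1}$ gives
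$P=P_0$. These are the relations which define $K_H(T^*F)$ in terms of symbols
\cite[\S\S2, 6]{AS1}.
\end{proof}

The smooth index class itself is not a homotopy invariant; see \cite{CR}, where
pairings with cyclic cocycles are shown to depend only on the symbol in a more general,
nonequivariant setting. We only use the number.

\section{Haefliger currents and linear fibrations}\label{boxes}

The manifold $T^*F^h$ is foliated by the cotangent bundles of the leaves of $F^h$. These
are oriented, and transversals of $F^h$ are transversals of $F$. We write $\int_{F^h}$ for
Haefliger's integration along these leaves, which commutes with $d$ \cite{Ha}. When $F^h$
is oriented, it is integration over the fibers of $T^*F^h\to V^h$ followed by integration
over the leaves of $F^h$. Define a second homomorphism $\cT_C:K_H(T^*F)\to\C$ by
$$
\cT_C(a)=\left\langle\int_{F^h}
\frac{\ch_h(i^*a)}{\ch_h\lambda_{-1}(N^h\otimes\C)}\,\Td(TF^h\otimes\C),\ C|_{V^h}\right\rangle .
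$$
Our goal is $\cL_C=\cT_C$.

Let $\Sigma$ be an oriented even dimensional sphere on which $H$ acts trivially. Give
$V'=V\times\Sigma$ the foliation $F'$ with leaves $L\times\{v\}$, where $L$ is a leaf of
$F$, and the closed Haefliger current $C'=C\times[\Sigma]$. Then $h\times1$ is a holonomy
isometry with transverse fixed point set $V^h\times\Sigma$, and $T^*F'=T^*F\times\Sigma$.

\begin{lemma}\label{product}
For $a\in K_H(T^*F)$ and $u\in K_H(\Sigma)$,
$$
\cL_{C'}(a\boxtimes u)=\cL_C(a)\int_\Sigma\ch_hu,\qquad
\cT_{C'}(a\boxtimes u)=\cT_C(a)\int_\Sigma\ch_hu.
$$
\end{lemma}

\begin{proof}
The second identity is Fubini's theorem. For the first, we may assume that $u$ is a vector
bundle, with an invariant connection $\nabla^u$ of curvature $R^u$. If $D$ represents $a$,
then $D\otimes1$ represents $a\boxtimes u$, and its idempotent is $P\otimes1$. For the
connection $\nabla\otimes1+1\otimes\nabla^u$ we have $R_{P\otimes1}=R_P\otimes1+P\otimes R^u$,
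and likewise for $P_0$. The two summands commute, so the form $\omega$ of $P\otimes1$ is
$\omega(P,\nabla)\otimes\exp(cR^u)$. Apply $\Tr^h_{C'}$.
\end{proof}

\begin{definition}
A {\em box} is an invariant open set $U\subset V$, equivariantly identified with a Euclidean
$H$-vector bundle $Z\to Y$, such that $H$ acts trivially on $Y$ and the leaves of $F|_U$ are
the fibers of $Z$.
\end{definition}

The base $Y$ of a box is a transversal, usually not compact, and $C$ restricts to a closed
current $C_Y$ on it. We have $T^*F|_U=Z_\C$, and $Z\times_YZ$ is an open subgroupoid of $\cG$.

\begin{lemma}\label{exist}
Every compact submanifold $\Gamma\subset V^h$ with $T\Gamma\cap TF=0$ is contained in a box.
\end{lemma}

\begin{proof}
Choose a complement of $T\Gamma\oplus TF^h$ in $TV^h|_\Gamma$, and exponentiate a small open
disc bundle of it inside $V^h$. This gives a submanifold $Y$ with $\Gamma\subset Y\subset V^h$.
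As $V^h$ is transverse, $TY\oplus TF=TV$ along $\Gamma$. The leafwise exponential map of
$Z=TF|_Y$ is equivariant and sends fibers into leaves. It is the identity on $\Gamma$ and a
local diffeomorphism at each point of $\Gamma$, hence a diffeomorphism near $\Gamma$. Shrink
$Y$, and identify a small open disc bundle of $Z$ with $Z$ by a radial map.
\end{proof}

\begin{proposition}\label{local}
If $U$ is a box, then $\cL_C=\cT_C$ on the image of $K_H(T^*F|_U)\to K_H(T^*F)$.
\end{proposition}

\begin{proof}
By (T1), a class $a$ in this image is the extension by zero of $\lambda_{Z_\C}b$, for some
$b\in K_H(Y)$. We show that both $\cT_C(a)$ and $\cL_C(a)$ equal $\langle\ch_hb,C_Y\rangle$.

We have $V^h\cap U=Z^h$ and $Z=Z^h\oplus N^h|_Y$. On $Z^h$, the bundles $TF^h$ and $N^h$ are the
pull-backs of $Z^h$ and $N^h|_Y$. So $i^*a$ is the extension by zero of
$\lambda_{Z^h_\C}\,\lambda_{-1}(N^h\otimes\C)\,b$. The denominator in $\cT_C(a)$ cancels, and
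(T2) for $Z^h$ gives $\cT_C(a)=\langle\ch_hb,C_Y\rangle$.

To compute $\cL_C(a)$ we build an operator whose idempotent has finite rank part $b$. Say that
an operator is {\em trivial at infinity} if it is the sum of an operator with compactly supported
kernel and a bundle map which is invertible off a compact set.

\smallskip\noindent
{\em The operator on the fibers.} Let $n$ be the rank of $Z$. Represent $\lambda_{\C^n}$ by an
$O(n)$-invariant elliptic operator $D_0$ of order zero on $\R^n$, from $E_0^+$ to $E_0^-$, which
has unitary symbol and is trivial at infinity. The kernels of $D_0$ and $D_0^*$ are finite
dimensional and consist of compactly supported smooth sections. By (T3),
$\ker D_0\cong\ker D_0^*\oplus\C$ as representations. After adding an invariant smoothing operator
of finite rank, we may therefore assume that $D_0$ is onto and that its kernel is the trivial one
dimensional representation. Let $\Pi$ be the orthogonal projection onto this kernel, and $Q_0$ the
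right inverse of $D_0$ with $\Pi Q_0=0$. It is a pseudodifferential operator, trivial at infinity.
On $E_0=E_0^+\oplus E_0^-$,
$$
\bF=\begin{pmatrix}0&Q_0\\ D_0&0\end{pmatrix}\qquad\text{satisfies}\qquad
\bF^2=1-\Pi,\quad \bF\Pi=\Pi\bF=0 .
$$
Through the orthonormal frame bundle of $Z$, these data define a bundle on $Z$ and $H$-invariant
fiberwise operators, for which we keep the same names. The image of $\Pi$ is the trivial line
bundle over $Y$, with trivial action of $H$.

\smallskip\noindent
{\em The product with $b$.} Represent $b$ by an invariant odd self-adjoint endomorphism $\beta$ of a
graded Hermitian bundle $B$ over $Y$, invertible off a compact set. Choose a real function
$\rho\in C_c^\infty(Y)$ equal to $1$ near that set. Then $m=\rho^2+\beta^2$ is invertible. On the
graded tensor product $E=E_0\hat\otimes B$, the operators $\bF$ and $\beta$ anticommute. Thus
$$
\bD=\rho\,\bF+\beta\qquad\text{satisfies}\qquad \bD^2=m-\rho^2\Pi,\quad \bD\Pi=\Pi\bD=\Pi\beta,
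$$
and $\bD$ commutes with $m$. Let $D:E^+\to E^-$ and $Q:E^-\to E^+$ be the components of $\bD$ and of
$m^{-1}\bD$. The operator $D$ is elliptic and trivial at infinity in $U$. Its symbol is the usual
representative of the product $\lambda_{Z_\C}b$. The operator $Q$ is a parametrix, with
$S_0\oplus S_1=\rho^2m^{-1}\Pi$. Every entry of $P-P_0$ in \eqref{idem} has a factor $S_0$ or $S_1$,
and $\bD$ acts as $\beta$ on the image of $\Pi$. Therefore
\begin{equation}\label{finite}
P-P_0=\Pi\otimes(p-p_0),
\end{equation}
where $p,p_0$ are the idempotents \eqref{idem} of the bundle map $\beta:B^+\to B^-$, with parametrix
$m^{-1}\beta$. As noted in Section \ref{review}, $[p]-[p_0]=b$.

To get an operator on $V$ representing $a$, pass to a large relatively compact invariant open subset
of $U$, and add to $D$ an identity map so that $E^-$ becomes a product bundle. Off a compact set, $D$
then trivializes $E^+$, and we extend $D$ and $Q$ by the identity. This does not change $P-P_0$.

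\smallskip\noindent
{\em The trace.} Choose invariant connections on $B^\pm$ and on the frame bundle of $Z$. They induce a
connection $\nabla$ on $E$ over $U$. In a local frame, the part coming from $Z$ is $d_y$ plus a
one-form acting through the Lie algebra of $O(n)$. So $\nabla$ commutes with $\Pi$, and on the image of
$\Pi$ it is the connection of $B$. Patch $\nabla$ with any invariant connection on $V$ commuting with
$P_0$, leaving it unchanged near the support of \eqref{finite}. Then
$$
\omega(P,\nabla)=\Pi\otimes\big(p\exp(cR_p)-p_0\exp(cR_{p_0})\big).
$$
This kernel lives on $Z\times_YZ$, and $\Psi$ acts there fiber by fiber. Integration over the fibers of
$Z$ turns $\tr(\Psi\omega|_V)$ into the fiberwise operator trace
$\tr h\big(p\exp(cR_p)-p_0\exp(cR_{p_0})\big)$. This compactly supported form on $Y$ represents $\ch_hb$,
so $\cL_C(a)=\langle\ch_hb,C_Y\rangle$.
\end{proof}

\section{The higher Lefschetz theorem}\label{main}

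\begin{proposition}\label{equal}
$\cL_C=\cT_C$ on all of $K_H(T^*F)$.
\end{proposition}

\begin{proof}
Choose an equivariant embedding $\iota$ of $V$ in a finite dimensional unitary representation $X$ of $H$
\cite{Mo}. Write $X=X_0\oplus X_1$, where $X_0$ is the space of fixed vectors, which we may take to be
nonzero. Let $\Sigma=X_0\cup\{\infty\}$, and form $(V',F',C')$ as in Section \ref{boxes}.

For $0\le t\le1$, let $\kappa_t$ be the Koszul complex $\wedge^\bullet X$ of the equivariant map
$$
V\times X_0\longrightarrow X,\qquad (x,v)\longmapsto v-t\,\iota(x).
$$
These complexes are exact off a fixed compact set, so they all define the same class
$\kappa\in K_H(V\times\Sigma)$.

Taking $t=0$, we see that $\kappa$ is the pull-back of $u=\lambda_{X_0}\lambda_{-1}(X_1)\in K_H(\Sigma)$.
Since $h$ fixes no nonzero vector of $X_1$,
$$
\int_\Sigma\ch_hu=\pm\det(1-h|_{X_1})\neq0 .
$$

Now take $t=1$. As $\iota$ is injective and equivariant, $\iota(x)\in X_0$ exactly when $x\in V^h$. So
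$\kappa_1$ is exact off the graph
$$
\Gamma=\{(x,\iota(x))\,:\,x\in V^h\}\subset V^h\times\Sigma .
$$
As $\iota$ is an immersion, $T\Gamma\cap TF'=0$. By Lemma \ref{exist}, $\Gamma$ lies in a box $U$ of
$(V',F')$.

For every $a\in K_H(T^*F)$, the class $a\boxtimes u=a\cdot\kappa_1$ therefore comes from
$K_H(T^*F'|_U)$. Proposition \ref{local} gives $\cL_{C'}(a\boxtimes u)=\cT_{C'}(a\boxtimes u)$. Apply
Lemma \ref{product} and divide by $\int_\Sigma\ch_hu$.
\end{proof}

The higher index map $\Ind_{C|_{V^h}}:K(T^*F^h)\otimes\C\to\C$ of \cite{BHI,BH} pairs the index class with
the cocycle of $C|_{V^h}$. By Lemma \ref{compare}, it is the complexification of $\cL_{C|_{V^h}}$ for the
foliation $(V^h,F^h)$ and the identity map.

\begin{theorem}[Higher Lefschetz theorem]\label{basic}
Let $h$ be a holonomy isometry of the closed foliated Riemannian manifold $(V,F)$, generating the compact
group $H$, and suppose that $V^h$ is transverse to $F$. For every $H$-equivariant leafwise elliptic
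pseudodifferential complex $(E,d)$ and every closed even dimensional Haefliger current $C$,
$$
L_C(h;E,d)=\Ind_{C|_{V^h}}\left(\frac{i^*[\sigma(E,d)](h)}{\lambda_{-1}(N^h\otimes\C)(h)}\right).
$$
\end{theorem}

\begin{proof}
Call the fraction $w$. Proposition \ref{equal}, applied to the identity map of $(V^h,F^h)$, gives
$$
\Ind_{C|_{V^h}}(w)=\Big\langle\int_{F^h}\ch_\C(w)\Td(TF^h\otimes\C),\ C|_{V^h}\Big\rangle=\cT_C[\sigma(E,d)].
$$
Applied to $h$ on $(V,F)$, it identifies this number with $\cL_C[\sigma(E,d)]=L_C(h;E,d)$.
\end{proof}

\begin{theorem}[Cohomological Lefschetz formula]\label{cohom}
With the hypotheses of Theorem \ref{basic},
$$
L_C(h;E,d)=\left\langle \int_{F^h}
\frac{\ch_\C(i^*[\sigma(E,d)](h))}{\ch_\C(\lambda_{-1}(N^h\otimes\C)(h))}
\,\Td(TF^h\otimes\C),\ C|_{V^h}\right\rangle .
$$
\end{theorem}

\begin{proof}
This is Corollary \ref{hom} together with Proposition \ref{equal}.
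\end{proof}

\begin{corollary}
If moreover $\dim V^h$ equals the codimension of $F$, then
$$
L_C(h;E,d)=\left\langle\frac{\sum_l(-1)^l\ch_h(E^l|_{V^h})}
{\sum_l(-1)^l\ch_h(\wedge^l(TF|_{V^h}\otimes\C))},\ C|_{V^h}\right\rangle .
$$
\end{corollary}

\begin{proof}
The leaves of $F^h$ are points, so $T^*F^h=V^h$, the Todd class is $1$, and $N^h\cong TF|_{V^h}$.
\end{proof}

\begin{remark}
Components of $V^h$ which are not transverse contribute nothing. Indeed, $V^h$ is transverse at $x$ exactly
when $h$ acts trivially on $T_xV/T_xF$, so the transverse points form a union $W$ of components. Define $\cT_C$
with $W$ in place of $V^h$. In the proof of Proposition \ref{equal}, the class $a\cdot\kappa_1$ is a sum of two
classes, supported near the graphs of $\iota$ over $W$ and over $V^h\setminus W$. The first is treated as
before, and $\cT_{C'}$ vanishes on the second. The second is represented by an operator whose form $\omega$ is
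supported on arbitrarily short arrows near $(V^h\setminus W)\times\Sigma$. No such arrow is a
$\varphi(x)^{-1}$, because there the linear holonomy of $\varphi(x)$ stays away from the identity. So
$\Psi\omega$ vanishes on the units, and $\cL_{C'}$ also vanishes on the second class.
\end{remark}

\begin{remark}\label{nonH}
If $\cG$ is not Hausdorff, define $L_C$ using operators $D$ and $Q$ supported on short arrows. These arrows form
a Hausdorff neighborhood of the units. For $k$ supported there, $\Psi k$ vanishes on the units outside a small
neighborhood of $V^h$. Near $V^h$, assumed transverse, $\varphi(x)$ is the short arrow from $x$ to $hx$, since
it is a unit for $x\in V^h$. So the traces in Lemma \ref{trace} are computed within the Hausdorff neighborhood.
All the operators and homotopies above can be supported on arrows as short as we wish, the fibers of the box can
be taken equally small, and only a bounded number of kernels are ever multiplied. The proof therefore applies
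unchanged.
\end{remark}

\begin{thebibliography}{HLLS}

\bibitem[A]{A} M. F. Atiyah, {\em Bott periodicity and the index of elliptic operators},
Quart. J. Math. Oxford {\bf 19} (1968), 113--140.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, {\em A Lefschetz fixed point formula for elliptic complexes I},
Ann. of Math. {\bf 86} (1967), 374--407.

\bibitem[ASe]{ASe} M. F. Atiyah and G. B. Segal, {\em The index of elliptic operators II},
Ann. of Math. {\bf 87} (1968), 531--545.

\bibitem[AS1]{AS1} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators I},
Ann. of Math. {\bf 87} (1968), 484--530.

\bibitem[AS3]{AS3} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators III},
Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem[Be]{Be} M.-T. Benameur, {\em A longitudinal Lefschetz theorem in $K$-theory},
$K$-Theory {\bf 12} (1997), 227--257.

\bibitem[BH04]{BHI} M.-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry I.
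Higher families index theory}, $K$-Theory {\bf 33} (2004), 151--183.

\bibitem[BH10]{BH} M.-T. Benameur and J. L. Heitsch, {\em The higher fixed point theorem for foliations I.
Holonomy invariant currents}, J. Funct. Anal. {\bf 259} (2010), 131--173; arXiv:0911.3602.

\bibitem[BH24]{BH2} M.-T. Benameur and J. L. Heitsch, {\em The higher fixed point theorem for foliations.
Applications to rigidity and integrality}, arXiv:2402.19283.

\bibitem[CR]{CR} P. Carrillo Rouse, {\em Compactly supported analytic indices for Lie groupoids},
arXiv:0803.2060.

\bibitem[C86]{C86} A. Connes, {\em Cyclic cohomology and the transverse fundamental class of a foliation},
Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. {\bf 123}, 1986, 52--144.

\bibitem[C94]{C94} A. Connes, {\em Noncommutative Geometry}, Academic Press, 1994.

\bibitem[CS]{CS} A. Connes and G. Skandalis, {\em The longitudinal index theorem for foliations},
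Publ. RIMS Kyoto Univ. {\bf 20} (1984), 1139--1183.

\bibitem[EMT]{EMT} D. B. A. Epstein, K. C. Millett and D. Tischler, {\em Leaves without holonomy},
J. London Math. Soc. {\bf 16} (1977), 548--552.

\bibitem[GL]{GL} A. Gorokhovsky and J. Lott, {\em Local index theory over foliation groupoids},
Adv. Math. {\bf 204} (2006), 413--447.

\bibitem[Ha]{Ha} A. Haefliger, {\em Some remarks on foliations with minimal leaves},
J. Differential Geom. {\bf 15} (1980), 269--284.

\bibitem[HLLS]{HLLS} A. R. Haj Saeedi Sadegh, S. Liu, Y. Loizides and J. Sanchez,
{\em A fixed-point formula for Dirac operators on Lie groupoids}, arXiv:2307.11061.

\bibitem[HL]{HL} J. L. Heitsch and C. Lazarov, {\em A Lefschetz theorem for foliated manifolds},
Topology {\bf 29} (1990), 127--162.

\bibitem[Hi]{Hi} N. Higson, {\em On the $K$-theory proof of the index theorem},
Contemp. Math. {\bf 148} (1993), 67--86.

\bibitem[Mo]{Mo} G. D. Mostow, {\em Equivariant embeddings in Euclidean space},
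Ann. of Math. {\bf 65} (1957), 432--446.

\bibitem[NWX]{NWX} V. Nistor, A. Weinstein and P. Xu, {\em Pseudodifferential operators on differential
groupoids}, Pacific J. Math. {\bf 189} (1999), 117--152.

\bibitem[Se]{Se} G. B. Segal, {\em Equivariant $K$-theory}, Publ. Math. IH\'ES {\bf 34} (1968), 129--151.

\end{thebibliography}

\end{document}
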